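\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremnoname}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bHbar}{{\overline{\bH}}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\St}{\mathrm{St}}
\renewcommand{\phi}{\varphi}
\newcommand{\relto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}

\numberwithin{equation}{section}

\title[A short proof of the pointlike theorem]{A short proof of the pointlike theorem for varieties determined by groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

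\begin{document}

\begin{abstract}
Given a variety $\bH$ of finite groups, the finite semigroups with no subgroup outside $\bH$ form a variety $\bHbar$. Van Gool and Steinberg described the $\bHbar$-pointlike sets, and deduced that they can be computed as soon as membership in $\bH$ is decidable. We give a short, self-contained proof of their theorem, for every $\bH$. The difficult direction is one induction with two cases: in the first we take a quotient of a group, and in the second a Rees extension.
\end{abstract}

\maketitle

\section{Introduction}
Since the work of Eilenberg~\cite{Eil76}, classes of regular languages have been studied through varieties of finite semigroups. Membership in a variety $\V$ tells us whether a language is $\V$-recognizable. A finer question is whether two languages can be separated by a $\V$-recognizable one. Almeida~\cite{Alm99} showed that this question is governed by the \emph{$\V$-pointlike} subsets of a finite semigroup, those whose elements share an image under every relational morphism to a member of $\V$.

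Henckell~\cite{Hen88} computed the pointlike sets for the variety of aperiodic semigroups. Henckell, Rhodes and Steinberg~\cite{HRS10} simplified his proof and extended it to semigroups whose subgroups are $\pi$-groups, for a set of primes $\pi$. Van Gool and Steinberg~\cite{GS19} then treated the variety $\bHbar$ of semigroups with subgroups in an arbitrary variety of finite groups $\bH$. They proved that the $\bHbar$-pointlike sets are generated from the singletons by products, subsets, and unions of $\bH$-kernels of subgroups (Theorem~\ref{thm:main} below). This has the following consequence.

\begin{theoremnoname}[van Gool and Steinberg]
For any variety of finite groups $\bH$, if one of the following problems is decidable, then all four are:
\begin{enumerate}
\item membership in $\bH$;
\item membership in $\bHbar$;
\item separation of regular languages by $\bHbar$-recognizable languages;
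\item whether a given subset of a finite semigroup is $\bHbar$-pointlike.
\end{enumerate}
\end{theoremnoname}

We give a new proof of the description and of this consequence. To our knowledge, the only earlier proof for general $\bH$ is that of~\cite{GS19}. It uses Sch\"utzenberger groups to define a blowup operator, extends this operator to $\mathcal L$-chains to obtain an automaton, and then controls the subgroups of the transition semigroup by means of transducers in an infinite wreath product and a Zeiger property. None of these tools is needed here, and neither are Green's relations.

In the aperiodic case, inductive proofs were already known. The first is due to Place and Zeitoun~\cite{PZ16}. Van Gool and Steinberg~\cite{GSmerge} gave a short algebraic version, and Colcombet, van Gool and Morvan~\cite{CGM22} carried the method over to ordinal words. The argument of~\cite{GSmerge} relies on aperiodicity in two ways. Its main base case merges all the sets under consideration into a single pointlike set, which is impossible already for a non-trivial group in $\bH$. Its inductive step uses closure under two-sided semidirect products, which fails for $\bHbar$ when, for instance, $\bH$ consists of the abelian groups.

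The idea of our proof is to bound products of pointlike sets from above only \emph{through their action} on a union-closed family $Q$ of sets, and to induct on the size of $Q$. If all generators permute $Q$, then they can be replaced by elements of a subgroup $G$ without changing the action, and the cosets of the $\bH$-kernel of $G$ provide the bounds. If some generator shrinks $Q$, then we cut words at that generator and combine two smaller instances in a Rees extension, which creates no new subgroups. Unlike in~\cite{GSmerge}, there is no separate cyclic case and no appeal to left-right duality.

The ingredients have a history. Induction on the numbers of states and of letters, cutting at a letter that is not a permutation, is the scheme of Wilke~\cite{Wil99}. It descends from proofs of the Krohn-Rhodes theorem, and it also inspired~\cite{PZ16}. Our upper bounds are a relative version of those in~\cite{GSmerge} and of the approximants of~\cite{CGM22}. Rees extensions are classical, and it is known that they preserve $\bHbar$; see Almeida and Kl\'ima~\cite{AK16}, and Diekert and Walter~\cite{DW17}, who use them to generate $\bHbar$ from $\bH$. Our contribution is the inductive statement, Proposition~\ref{prop:approx}, which makes these ingredients compute pointlike sets for every $\bH$.

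\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and the easy direction of the main theorem. In Section~\ref{sec:statement} we state that theorem and derive the decidability result. Section~\ref{sec:approx} contains the induction, from which the difficult direction is read off in Section~\ref{sec:mainproof}.

\section{Preliminaries}\label{sec:prelim}
\subsection*{Basics}
Semigroups are non-empty. A \emph{subgroup} of a semigroup is a subsemigroup that is a group; in a monoid, it need not contain the identity. By a \emph{variety} we mean a class of finite semigroups that contains all subsemigroups, quotients and finite products of its members. We fix a variety of groups $\bH$. The finite semigroups whose subgroups are all in $\bH$ form a variety $\bHbar$~\cite{Eil76}.

\begin{notation}
As in~\cite{GS19}, maps are written to the right of their arguments. We write $A^+$ and $A^*$ for the free semigroup and the free monoid on $A$. A homomorphism from $A^*$ to a monoid sends the empty word to the identity of that monoid. For a semigroup $T$, the monoid $T^I$ is $T$ together with a new identity $I$.
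\end{notation}

The subsets of a semigroup $T$ form a semigroup $2^T$ under the product $XY=\{xy\mid x\in X,\ y\in Y\}$. This product preserves inclusions and distributes over unions on both sides.

We will use the following standard lemma twice.

\begin{lemma}\label{lem:lift}
If a homomorphism maps a finite semigroup $D$ onto a group $G$, then it maps some subgroup of $D$ onto $G$.
\end{lemma}
\begin{proof}
Let $E$ be minimal among the subsemigroups of $D$ that map onto $G$. For $x\in E$, both $xE$ and $Ex$ are subsemigroups of $E$ that map onto $G$. Hence $xE=E=Ex$ for all $x\in E$, so $E$ is a group.
\end{proof}

\subsection*{Pointlike sets and $\bH$-kernels}
A \emph{relational morphism} $\rho\colon T\relto V$ assigns to each $t\in T$ a non-empty set $t\rho\subseteq V$, in such a way that $(t\rho)(t'\rho)\subseteq(tt')\rho$. We put $v\rho^{-1}=\{t\in T\mid v\in t\rho\}$. For finite $T$, a set $X\subseteq T$ is \emph{$\bHbar$-pointlike} if every $\rho\colon T\relto V$ with $V\in\bHbar$ admits an element $v\in V$ with $X\subseteq v\rho^{-1}$. The collection of these sets is denoted by $\PL_{\bHbar}(T)$.

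The \emph{$\bH$-kernel} $K_\bH(G)$ of a finite group $G$ is the intersection of its normal subgroups with quotient in $\bH$. Since $\bH$ is a variety, $G/K_\bH(G)\in\bH$.

The next proposition is the easy direction of the main theorem. Its proof condenses the argument of~\cite[Sec.~2]{GS19}.

\begin{proposition}\label{prop:easy}
Let $T$ be a finite semigroup. Then $\PL_{\bHbar}(T)$ contains the singletons, is closed under products and subsets, and contains $\bigcup K_\bH(G)$ for each of its subgroups $G$.
\end{proposition}
\begin{proof}
The claims about singletons and subsets are clear. For any $\rho\colon T\relto V$ with $V\in\bHbar$, the set $D=\{(X,v)\mid X\subseteq v\rho^{-1}\}$ is a subsemigroup of $2^T\times V$. This gives closure under products.

Now let $G$ be a subgroup of $\PL_{\bHbar}(T)$, let $\rho$ and $D$ be as above, and let $p_1,p_2$ be the two projections. As $p_1$ maps $D\cap(G\times V)$ onto $G$, Lemma~\ref{lem:lift} gives a subgroup $E$ of $D$ with $Ep_1=G$. The group $Ep_2\subseteq V$ is in $\bH$. Let $v$ be its identity, and let $L$ be the kernel of $p_2\colon E\to Ep_2$. Then $Lp_1$ is normal in $G$, and $G/Lp_1$ is a quotient of $E/L\in\bH$, so $K_\bH(G)\subseteq Lp_1$. Therefore $(X,v)\in D$ for every $X\in K_\bH(G)$, that is, $\bigcup K_\bH(G)\subseteq v\rho^{-1}$.
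\end{proof}

\section{Computing $\bHbar$-pointlikes}\label{sec:statement}
\subsection*{Statement of the main result}
The theorem says that the closure properties in Proposition~\ref{prop:easy} account for all pointlike sets.

\begin{definition}\label{def:sat}
For a finite semigroup $T$, let $\Sat_{\bHbar}(T)$ be the least collection $S\subseteq 2^T$ that contains the singletons and obeys the following rules:
\begin{enumerate}[label={(\roman*)}]
\item if $X,Y\in S$, then $XY\in S$;
\item if $X\subseteq Y\in S$, then $X\in S$;
\item if $G$ is a subgroup of $2^T$ contained in $S$, then $\bigcup K_\bH(G)\in S$.
\end{enumerate}
In the terminology of~\cite{GS19}, this is the \emph{$\bHbar$-saturation} of the set of singletons.
\end{definition}

\begin{theorem}[van Gool and Steinberg~\cite{GS19}]\label{thm:main}
Every finite semigroup $T$ satisfies $\PL_{\bHbar}(T)=\Sat_{\bHbar}(T)$.
\end{theorem}

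\subsection*{Decidability}
Given disjoint regular languages $L_1,L_2\subseteq A^+$, the \emph{separation problem} asks whether there is a \emph{separator}: a language recognized by a member of $\bHbar$ that contains $L_1$ and misses $L_2$. The theorem of the introduction follows from Theorem~\ref{thm:main} by standard arguments (cf.~\cite{Alm99}), which we include for completeness.

\begin{corollary}\label{cor:dec}
If one of the problems \textup{(1)--(4)} of the introduction is decidable, then all four are.
\end{corollary}
\begin{proof}
(1) $\Rightarrow$ (4). We can compute $\bH$-kernels by testing all quotients. We then obtain $\Sat_{\bHbar}(T)$ by applying rules (i)--(iii) until nothing new appears, and Theorem~\ref{thm:main} applies.

(4) $\Rightarrow$ (3). Compute a homomorphism $\alpha$ from $A^+$ onto a finite semigroup $T$ that recognizes both $L_1$ and $L_2$. We claim that a separator exists if and only if no pair $\{t_1,t_2\}$ with $t_i\in L_i\alpha$ is pointlike. Suppose that such a pair is pointlike, and let $\theta\colon A^+\to V\in\bHbar$ be any homomorphism. The relational morphism $\alpha^{-1}\theta$ yields words $w_i\in t_i\alpha^{-1}\subseteq L_i$ with $w_1\theta=w_2\theta$, so $\theta$ recognizes no separator. If no such pair is pointlike, choose for each pair some $\rho\colon T\relto V\in\bHbar$ with $t_1\rho\cap t_2\rho=\emptyset$, and a homomorphism $\theta\colon A^+\to V$ such that $w\theta\in w\alpha\rho$ for all letters $w$, and hence for all words $w$. The product $\Theta$ of these finitely many homomorphisms has $L_1\Theta\cap L_2\Theta=\emptyset$, so $L_1\Theta\Theta^{-1}$ is a separator.

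(3) $\Rightarrow$ (2). Let $\alpha\colon T^+\to T$ be the evaluation map. Then $T\in\bHbar$ if and only if each language $t\alpha^{-1}$ can be separated from its complement. Indeed, $\alpha$ recognizes these languages, and it factors through the image of any product of homomorphisms recognizing them.

(2) $\Rightarrow$ (1). The groups in $\bHbar$ are exactly those in $\bH$.
\end{proof}

\section{Construction of approximations}\label{sec:approx}
In this section we construct the monoids in $\bHbar$ that witness Theorem~\ref{thm:main}. We first describe how two monoids are combined, and then carry out the induction.

\subsection*{Rees extensions}
Let $A$ be a finite alphabet, $a\in A$ and $B=A\setminus\{a\}$. Every $w\in A^*$ factors uniquely as
\begin{equation}\label{eq:blocks}
w=u_0au_1a\cdots au_k,\qquad k\geq 0,\quad u_0,\dots,u_k\in B^*.
\end{equation}
Let $N$ and $M$ be finite monoids, and let $\beta\colon B^*\to N$ and $\mu\colon N^*\to M$ be homomorphisms. Here $N^*$ is the free monoid on the set $N$, whose words we write as $\langle n_1,\dots,n_j\rangle$. Define a map $\psi$ from $A^*$ to the disjoint union $N\sqcup(N\times M\times N)$ by
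\begin{equation}\label{eq:psi}
w\psi=\begin{cases}
u_0\beta&\text{if }k=0,\\
\bigl(u_0\beta,\ \langle u_1\beta,\dots,u_{k-1}\beta\rangle\mu,\ u_k\beta\bigr)&\text{if }k\geq1.
\end{cases}
\end{equation}

\begin{lemma}[cf.~\cite{AK16,DW17}]\label{lem:rees}
The image $R=A^*\psi$ has a monoid structure for which $\psi$ is a homomorphism. If $N,M\in\bHbar$, then $R\in\bHbar$.
\end{lemma}
\begin{proof}
Extend the product of $N$ to $N\sqcup(N\times M\times N)$ by
\begin{gather*}
n(l,m,r)=(nl,m,r),\qquad (l,m,r)n=(l,m,rn),\\
(l,m,r)(l',m',r')=\bigl(l,\ m(\langle rl'\rangle\mu)m',\ r'\bigr).
\end{gather*}
This is the \emph{Rees extension}. Concatenating two words joins the last block of the first to the first block of the second, and leaves the other blocks in~\eqref{eq:blocks} unchanged. Hence $(ww')\psi=(w\psi)(w'\psi)$. In particular, $R$ is a monoid.

Let $G$ be a subgroup of $R$. Any product involving a triple is a triple, so either $G$ is a subgroup of $N$, or $G$ consists of triples. In the second case, let $(l,e,r)$ be the identity of $G$, and put $p=\langle rl\rangle\mu$. Multiplying on both sides by $(l,e,r)$ shows that every element of $G$ has the form $(l,m,r)$. Since $(l,m,r)(l,m',r)=(l,mpm',r)$, the map $(l,m,r)\mapsto mp$ is a semigroup homomorphism $G\to M$. It is injective because $mpe=m$. Thus $G$ is isomorphic to a subgroup of $N$ or of $M$.
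\end{proof}

\subsection*{The induction}
From now on, $T$ is a fixed finite semigroup and $S=\Sat_{\bHbar}(T)$. We identify $S^I$ with the submonoid $S\cup\{\{I\}\}$ of $2^{T^I}$, and we denote elements of $2^{T^I}$ by lowercase letters. A family $Q\subseteq 2^{T^I}$ is \emph{union-closed} if $q\cup q'\in Q$ for all $q,q'\in Q$. For $s\in S^I$, write $Qs=\{qs\mid q\in Q\}$. By distributivity, $Qs$ is union-closed whenever $Q$ is. The \emph{stabilizer} of $Q$ is the monoid
\[\St(Q)=\{s\in S^I\mid Qs\subseteq Q\}.\]

\begin{definition}\label{def:approx}
Let $\phi\colon A^*\to\St(Q)$ be a homomorphism. A \emph{$Q$-approximation} of $\phi$ consists of a homomorphism $\psi\colon A^*\to R$ to a monoid $R\in\bHbar$ and a function $f\colon R\to\St(Q)$ such that
\begin{equation}\label{eq:approx}
q(w\phi)\subseteq q(w\psi f)\qquad\text{for all } q\in Q,\ w\in A^*.
\end{equation}
The function $f$ is not required to be a homomorphism.
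\end{definition}

\begin{proposition}\label{prop:approx}
Let $Q\subseteq 2^{T^I}$ be union-closed, and let $A$ be a finite alphabet. Then every homomorphism $\phi\colon A^*\to\St(Q)$ has a $Q$-approximation.
\end{proposition}
\begin{proof}
We use induction on the pair $(|Q|,|A|)$, in the lexicographic order.

\smallskip
\emph{Case 1: $Q(a\phi)=Q$ for every $a\in A$.} This includes the case $A=\emptyset$.

Every element of the monoid $A^*\phi$ permutes the finite set $Q$, and the permutations so obtained form a group. By Lemma~\ref{lem:lift}, they are all induced by elements of one subgroup $G$ of $A^*\phi$. For each letter $a$, choose $a\gamma\in G$ that acts on $Q$ as $a\phi$ does, and extend this choice to a homomorphism $\gamma\colon A^*\to G$. The identity of $G$ acts trivially on $Q$, so
\[q(w\phi)=q(w\gamma)\qquad\text{for all } q\in Q,\ w\in A^*.\]
Put $K=K_\bH(G)$ and $z=\bigcup K$. Either $G\subseteq S$, and then $z\in S$ by Definition~\ref{def:sat}(iii), or $G=\{\{I\}\}$ and $z=\{I\}$. Moreover, $qz=\bigcup_{x\in K}qx\in Q$ for all $q\in Q$, as $Q$ is union-closed. Thus $z\in\St(Q)$.

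Let $R=G/K$, which is in $\bH$, and let $w\psi=(w\gamma)K$. Let $f$ send each coset $xK$ to the union of its members, which is $xz\in\St(Q)$. Since $w\gamma$ is a member of the coset $w\psi$, we have $w\gamma\subseteq w\psi f$, and~\eqref{eq:approx} follows.

\smallskip
\emph{Case 2: $Q(a\phi)\subsetneq Q$ for some $a\in A$.}

Put $c=a\phi$ and $B=A\setminus\{a\}$. As $|B|<|A|$, the restriction of $\phi$ to $B^*$ has a $Q$-approximation $\beta\colon B^*\to N$, $g\colon N\to\St(Q)$. That is,
\begin{equation}\label{eq:inner}
q(u\phi)\subseteq q(u\beta g)\qquad\text{for all } q\in Q,\ u\in B^*.
\end{equation}
For each $n\in N$, the element $(ng)c$ of $S^I$ maps $Q$ into $Qc$. Since $Qc\subseteq Q$, it belongs to $\St(Qc)$. So $\langle n\rangle\phi'=(ng)c$ defines a homomorphism $\phi'\colon N^*\to\St(Qc)$. As $Qc$ is union-closed and $|Qc|<|Q|$, this homomorphism has a $Qc$-approximation $\mu\colon N^*\to M$, $h\colon M\to\St(Qc)$. That is,
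\begin{equation}\label{eq:outer}
q'(v\phi')\subseteq q'(v\mu h)\qquad\text{for all } q'\in Qc,\ v\in N^*.
\end{equation}

Let $\psi\colon A^*\to R$ be given by~\eqref{eq:psi}. By Lemma~\ref{lem:rees}, it is a homomorphism and $R\in\bHbar$. Define $f$ on $R$ by
\[nf=ng,\qquad (l,m,r)f=(lg)\,c\,(mh)\,(rg).\]
These values lie in $\St(Q)$, because $(lg)c$ maps $Q$ into $Qc$, the factor $mh$ preserves $Qc\subseteq Q$, and $rg$ preserves $Q$.

It remains to check~\eqref{eq:approx}. For $w\in B^*$, it is~\eqref{eq:inner}. Otherwise, factor $w$ as in~\eqref{eq:blocks}, with $k\geq1$, and put $n_i=u_i\beta$ and $v=\langle n_1,\dots,n_{k-1}\rangle$. For $q\in Q$, we have
\begin{align*}
q(w\phi)&=q\,(u_0\phi)\,c\,(u_1\phi)\,c\cdots c\,(u_k\phi)\\
&\subseteq q\,(n_0g)\,c\,(n_1g)\,c\cdots c\,(n_kg)&&\text{(by~\eqref{eq:inner})}\\
&=q\,(n_0g)\,c\,(v\phi')\,(n_kg)&&\text{(definition of $\phi'$)}\\
&\subseteq q\,(n_0g)\,c\,(v\mu h)\,(n_kg)&&\text{(by~\eqref{eq:outer}, as $q(n_0g)c\in Qc$)}\\
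&=q(w\psi f).
\end{align*}
In the first inclusion, we replace $u_i\phi$ by $n_ig$ one index at a time. Each replacement is justified by~\eqref{eq:inner}, since the product standing to its left is $q$ times an element of $\St(Q)$, and so belongs to $Q$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:mainproof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} gives $S\subseteq\PL_{\bHbar}(T)$. For the other inclusion, take $Q=2^{T^I}$, so that $\St(Q)=S^I$. Take $A=T$ as the alphabet, let $\alpha\colon A^*\to T^I$ be the evaluation map, and put $w\phi=\{w\alpha\}$. By Proposition~\ref{prop:approx}, $\phi$ has a $Q$-approximation $\psi\colon A^*\to R$, $f\colon R\to S^I$. With $q=\{I\}$, condition~\eqref{eq:approx} reads
\[w\alpha\in w\psi f\qquad\text{for all } w\in A^*.\]
Therefore the relational morphism $\rho\colon T\relto R$ given by $t\rho=\{w\psi\mid w\alpha=t\}$ satisfies $x\rho^{-1}\subseteq xf$ for all $x\in R$.

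Let $X\subseteq T$ be $\bHbar$-pointlike. As $\emptyset\in S$, we may assume that $X\neq\emptyset$. Since $R\in\bHbar$, there is $x\in R$ with $X\subseteq x\rho^{-1}\subseteq xf$. Then $xf\neq\{I\}$, so $xf\in S$, and $X\in S$ by Definition~\ref{def:sat}(ii).
\end{proof}

\end{document}
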